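\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\nset}[1]{[#1]}
\newcommand{\symm}[1]{\Sigma_{#1}}
\DeclareMathOperator{\ofo}{ofo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}

\begin{document}

\title[A short proof for totally symmetric functions]{A short proof of the reconstructibility of totally symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lehtonen's theorem that a totally symmetric function of at least $k+2$ arguments on a $k$-element set is determined by its identification minors. The proof reduces the theorem to a lemma on symmetric binary functions, which is settled by looking at five indices. Independently, we shorten the proof of the companion theorem on functions determined by the order of first occurrence. Both results are obtained with their sharp bounds on the arity.
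\end{abstract}

\maketitle

\section{Introduction}

A reconstruction problem asks whether an object can be recognized from the collection of smaller objects that some fixed operation produces from it. The model is the conjecture of Kelly and Ulam on vertex-deleted subgraphs (see \cite{Kelly,Ulam}). Lehtonen~\cite{L} posed such a problem for functions $f \colon A^n \to B$, the operation being the identification of two arguments. His main theorem \cite[Theorem~5.1]{L}, later published in~\cite{Ljournal}, states that totally symmetric functions are reconstructible when $n \geq \card{A} + 2$. It was used by Couceiro, Lehtonen and Sch\"olzel~\cite{CLS} in their work on the set-reconstructibility of clones. The functions all of whose identification minors are equivalent, among them the totally symmetric ones, were studied further in \cite{Lunique,Lcontent}.

The purpose of this paper is to give a simpler proof of this theorem. We take our first step from~\cite{L}: a reconstruction of a totally symmetric function assigns an index $q_I$ to each couple $I$ of indices, and identities arise from tuples that are constant on two couples. In~\cite{L}, these identities are sorted into four cases and more than a dozen subcases. A recursion on multisets then shows that, unless $q_I \in I$ for all $I$, the value of the function depends only on the set of its arguments, and such functions are treated by a separate proposition. We know of no essentially different earlier proof. Here we freeze $n-2$ arguments of $f$ and keep only the symmetric binary function that remains. All the identities then become a single equation, and three implications drawn from it finish the argument. The resulting lemma is similar in spirit to \'Swierczkowski's lemma on projections (see \cite{Sw,CL}), which we do not use.

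The other principal result of~\cite{L} is the weak reconstructibility of the functions weakly determined by the order of first occurrence. It rests on \cite[Theorem~7.1]{L}, for which we also give a shorter proof. The permutations $\theta_n$ and $\sigma_I$, the use of $3$-cycles and the parity counterexample come from~\cite{L}; for identification minors of permutations, see also~\cite{Lperm}. Our new tool is Lemma~\ref{lem:idle}, which replaces most of the group computations. No result of the papers cited is assumed in our proofs. Statement numbers and comparisons refer to the version of~\cite{L} dated October 11, 2012.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:symmetric} contains the entire proof of the main theorem. Sections~\ref{sec:eq} and~\ref{sec:weak}, which do not depend on Section~\ref{sec:symmetric}, treat the order of first occurrence.

\section{Preliminaries}
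\label{sec:prel}

\subsection{General}

The sets $A$ and $B$ have at least two elements, and $k := \card{A}$ is finite. We put $\nset{n} := \{1, \dots, n\}$ and write $\symm{n}$ for the symmetric group on $\nset{n}$. A \emph{couple} is a $2$-element subset of $\nset{n}$. Tuples are regarded as maps, so that $\vect{a}\sigma = (a_{\sigma(1)}, \dots, a_{\sigma(m)})$ for $\vect{a} \in A^n$ and $\sigma \colon \nset{m} \to \nset{n}$. Concatenation is written $(\vect{a}, \vect{b})$. If a map $\pi$ is constant on a set $I$, then $\pi(I)$ stands for its value there.

\subsection{Identification minors and reconstruction}

Two functions $f, g \colon A^n \to B$ are \emph{equivalent} if, for some $\sigma \in \symm{n}$, we have $f(\vect{a}) = g(\vect{a}\sigma)$ for all $\vect{a}$. A function is \emph{totally symmetric} if no permutation of its arguments changes it.

For a couple $I = \{i, j\}$ with $i < j$, let $\delta_I \colon \nset{n} \to \nset{n-1}$ be the map $(1, \dots, j-1, i, j, \dots, n-1)$. The tuples $\vect{b}\delta_I$ with $\vect{b} \in A^{n-1}$ are exactly the $n$-tuples that are constant on $I$. The \emph{identification minor} $f_I$ is given by $f_I(\vect{b}) := f(\vect{b}\delta_I)$. The equivalence classes of the $f_I$, counted with multiplicity, form the \emph{deck} of $f$. Equivalent functions have the same deck.

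Any function $A^n \to B$ with the same deck as $f$ is a \emph{reconstruction} of $f$, and $f$ is \emph{reconstructible} if all its reconstructions are equivalent to it. A class of functions is \emph{weakly reconstructible} if any two of its members with the same deck are equivalent.

\section{Every reconstruction of a totally symmetric function is the function itself}
\label{sec:symmetric}

\begin{theorem}[{\cite[Theorem~5.1]{L}}]
\label{thm:main}
Let $n \geq k + 2$, and let $f \colon A^n \to B$ be totally symmetric. Then every reconstruction of $f$ equals $f$. In particular, $f$ is reconstructible.
\end{theorem}

We begin with the lemma on binary functions. If a surjection $\pi \colon \nset{n} \to \nset{n-2}$ is constant on two distinct couples $I$ and $J$, then its nonsingleton fibres are $I$ and $J$ when these are disjoint, and $I \cup J$ otherwise. Every labelling of the $n-2$ fibres by the elements of $\nset{n-2}$ gives such a surjection.

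\begin{lemma}
\label{lem:binary}
Let $n \geq 4$, let $F \colon \nset{n-2}^2 \to B$ be symmetric, and let an index $q_I \in \nset{n}$ be given for each couple $I$. Assume that
\begin{equation}
\label{eq:key}
F\bigl(\pi(q_I), \pi(J)\bigr) = F\bigl(\pi(I), \pi(q_J)\bigr)
\end{equation}
for all distinct couples $I$, $J$ and all surjections $\pi \colon \nset{n} \to \nset{n-2}$ that are constant on $I$ and on $J$. Then $F$ is constant, or $q_I \in I$ for every $I$.
\end{lemma}

\begin{proof}
Assume that $F$ is not constant. Then $F(u,u) \neq F(u,v)$ for some $u \neq v$, since otherwise $F(u,u) = F(u,v) = F(v,u) = F(v,v)$ for all $u$, $v$. Fix such $u$ and $v$. We obtain two rules.
\begin{enumerate}
\item[(a)] \emph{If $I$ and $J$ lie in a $3$-element set $T$ and $q_I \in T$, then $q_J \in T$.}
Otherwise \eqref{eq:key} fails for $\pi(T) = u$, $\pi(q_J) = v$.
\item[(b)] \emph{If $I \cap J = \emptyset$ and $q_I \in J$, then $q_J \notin J$.}
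Otherwise \eqref{eq:key} fails for $\pi(J) = u$, $\pi(I) = v$.
\end{enumerate}

Write $ij$ for the couple $\{i,j\}$. Suppose that $q_I \notin I$ for some $I$; after renaming the indices, $q_{12} = 3$. By (b), $q_{34} \notin \{3,4\}$. Interchanging the names $1$ and $2$ if necessary, we get $q_{34} \notin \{1,3,4\}$. Now (a), applied to the sets $\{1,3,4\}$, $\{1,2,3\}$ and $\{1,2,4\}$, gives
\[
q_{13}, q_{14} \notin \{1,3,4\}, \qquad q_{13} \in \{1,2,3\}, \qquad q_{14} \notin \{1,2,4\}.
\]
Hence $q_{13} = 2$ and $q_{14} \notin \{1,2,3,4\}$. So $n \geq 5$, and we may assume that $q_{14} = 5$.

For $I = 12$ and $J = 14$, Equation~\eqref{eq:key} says that $F(y,x) = F(x,z)$ for all pairwise distinct $x$, $y$, $z$. Thus $F$ takes a single value off the diagonal, and $F(u,u)$ differs from that value. This yields a third rule.
\begin{enumerate}
\item[(c)] \emph{If $I \cap J = \emptyset$ and $q_I \in J$, then $q_J \in I$.}
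Indeed, for $\pi(J) = u$ the left side of \eqref{eq:key} is $F(u,u)$, which forces $\pi(q_J) = \pi(I)$.
\end{enumerate}
Applied to $12$ and $34$, rule (c) gives $q_{34} = 2$. The couple $25$ is therefore disjoint from each of $13$, $14$, $34$ and contains each of $q_{13}$, $q_{14}$, $q_{34}$. By (c),
\[
q_{25} \in \{1,3\} \cap \{1,4\} \cap \{3,4\} = \emptyset,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be a reconstruction of $f$. By total symmetry, every function equivalent to an identification minor of $f$ has the form $\vect{b} \mapsto f(\vect{b}, b_r)$ for some $r \in \nset{n-1}$. In particular, each $g_I$ has this form; choose $q_I \in \nset{n}$ with $\delta_I(q_I) = r$. Then, for every tuple $\vect{a}$ that is constant on $I$, we obtain $g(\vect{a})$ by replacing one of the two entries of $\vect{a}$ indexed by $I$ with $a_{q_I}$ and applying $f$.

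Fix $\vect{c} \in A^{n-2}$, and define the symmetric function
\[
F(u,v) := f(\vect{c}, c_u, c_v) \qquad (u, v \in \nset{n-2}).
\]
Any surjection $\pi \colon \nset{n} \to \nset{n-2}$ is constant on two distinct couples. For any two such couples $I$ and $J$, the tuple $\vect{c}\pi$ is a rearrangement of $(\vect{c}, c_{\pi(I)}, c_{\pi(J)})$. Computing $g(\vect{c}\pi)$ once with $I$ and once with $J$, we get
\[
f(\vect{c}\pi) = F\bigl(\pi(I), \pi(J)\bigr), \qquad
g(\vect{c}\pi) = F\bigl(\pi(q_I), \pi(J)\bigr) = F\bigl(\pi(I), \pi(q_J)\bigr).
\]
Since $n \geq k + 2 \geq 4$, Lemma~\ref{lem:binary} applies, and either of its alternatives gives $g(\vect{c}\pi) = f(\vect{c}\pi)$. Finally, every $\vect{a} \in A^n$ has at most $k \leq n-2$ distinct entries, so it is of the form $\vect{c}\pi$. Hence $g = f$.
\end{proof}

\begin{remark}
The theorem fails for $n = k+1$; see \cite[Example~3.14]{L}.
\end{remark}

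\section{Equality of equivalent functions determined by the order of first occurrence}
\label{sec:eq}

Let $\ofo(\vect{a})$ be the tuple that is left when only the first occurrence of each entry of $\vect{a}$ is kept. A function $f \colon A^n \to B$ is \emph{determined by the order of first occurrence} if $f = f^* \circ \ofo$ for some map $f^*$ on the tuples without repetition. Note that $\ofo(\vect{b}\delta_I) = \ofo(\vect{b})$.

\begin{theorem}[{\cite[Theorem~7.1]{L}}]
\label{thm:eq}
For $n \geq 2$, the following are equivalent.
\begin{enumerate}
\item[(i)] Any two equivalent functions $A^n \to B$ that are determined by the order of first occurrence are equal.
\item[(ii)] Either $n \geq k+2$, or $n = k+1$ and $k \equiv 1, 2 \pmod 4$.
\end{enumerate}
\end{theorem}

We treat one set of entries at a time. Let $S$ be a set of $s \geq 1$ letters. A tuple is \emph{full} if its set of entries is $S$, and an \emph{arrangement} is a full $s$-tuple. We speak of the \emph{positions} of an $n$-tuple and of the \emph{places} of an arrangement. Below, $\phi$ and $\psi$ are maps from the arrangements to $B$.

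For $\alpha \in \symm{p}$ and $\beta \in \symm{q}$, the permutation $\alpha \oplus \beta \in \symm{p+q}$ is defined by $(\vect{u}, \vect{v})(\alpha \oplus \beta) = (\vect{u}\alpha, \vect{v}\beta)$, where $\vect{u}$ has length $p$; a summand may be empty. Let $\theta_1 \in \symm{1}$ be the identity, let $\theta_2 := (1\;2)$, and let $\theta_n := \theta_{n-2} \oplus \theta_2$ for $n \geq 3$.

\begin{definition}
A permutation $\sigma \in \symm{n}$ \emph{links} $\phi$ to $\psi$ if $\phi(\ofo(\vect{a})) = \psi(\ofo(\vect{a}\sigma))$ for every full $n$-tuple $\vect{a}$. A position is \emph{idle} for a map on the full $n$-tuples if the map agrees on any two full tuples that differ only at that position.
\end{definition}

\begin{lemma}
\label{lem:idle}
Let $n = s+1$ and $j \in \nset{n}$. Position $j$ is idle for $\phi \circ \ofo$ if and only if $\phi$ is symmetric in the places $j, \dots, s$.
\end{lemma}

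\begin{proof}
If two distinct full $n$-tuples differ only at position $j$, then both arise from one arrangement $\vect{w}$ by inserting a letter at that position. Inserting $w_i$ gives a full tuple whose image under $\ofo$ is $\vect{w}$ if $i \leq j$, and is $\vect{w}$ with $w_i$ moved to place $j$ if $i > j$. These moves generate all permutations of the places $j, \dots, s$.
\end{proof}

\begin{lemma}
\label{lem:one}
Let $n = s+1$, and assume that $\sigma \in \symm{n}$ links $\phi$ to $\psi$. Then $\phi = \psi$, unless $\sigma = \theta_n$ and $n \equiv 0, 1 \pmod 4$.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $r \geq 0$ be least such that $\phi$ is symmetric in the places $r+1, \dots, s$; thus $r \leq s-1$. Position $j$ is idle for $\psi \circ \ofo$ if and only if $\sigma(j)$ is idle for $\phi \circ \ofo$. By Lemma~\ref{lem:idle}, both sets of idle positions are final segments of $\nset{n}$. Having the same size, both equal $\{r+1, \dots, n\}$. Therefore $\psi$ gives the same number $r$ as $\phi$, and $\sigma = \tau \oplus \rho$ with $\tau \in \symm{r}$.

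If $r = 0$, then $\phi$ and $\psi$ are constant. If $r = 1$, then they depend only on the first letter, and $\sigma(1) = 1$. In either case $\phi = \psi$. This covers $s \leq 2$, and we now assume $r \geq 2$.

\emph{Case 1:} $\rho(1) = 1$, say $\rho = \theta_1 \oplus \rho'$. Fix a tuple $\vect{v}$ of $s - r$ distinct letters. If $\vect{b}$ is an $(r+1)$-tuple whose set of entries consists of the other $r$ letters, then
\[
\phi(\ofo(\vect{b}), \vect{v})
= \psi\bigl(\ofo(\vect{b}(\tau \oplus \theta_1)), \vect{v}\rho'\bigr)
= \psi\bigl(\ofo(\vect{b}(\tau \oplus \theta_1)), \vect{v}\bigr).
\]
So $\tau \oplus \theta_1$, which is not $\theta_{r+1}$, links $\phi(\cdot, \vect{v})$ to $\psi(\cdot, \vect{v})$. By induction these maps are equal, and hence $\phi = \psi$.

\emph{Case 2:} $\rho(1) \neq 1$ and $n - r \geq 3$. Fix a tuple $\vect{u}$ of $r-1$ distinct letters, and let $\vect{v}$ range over the orderings of the other $n-r$ letters. Then
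\[
\phi(\vect{u}, \vect{v}) = \psi\bigl(\ofo((\vect{u}, u_1)\tau), \vect{v}\rho\bigr).
\]
The left side depends only on $v_1$, and the right side only on $v_{\rho(1)}$. As at least three letters are available, both sides are constant. Thus $\phi$ is symmetric in the places $r, \dots, s$, contrary to the choice of $r$.

\emph{Case 3:} $\rho = \theta_2$. Then $r = s-1$, so neither $\phi$ nor $\psi$ is symmetric in the last two places. Write $\sigma = \kappa \oplus \theta_{2j}$ with $j \geq 1$ maximal and $\kappa \in \symm{m}$. If $m \geq 2$, then $\kappa$ does not interchange $m-1$ and $m$. Passing from $(\phi, \psi, \sigma)$ to $(\psi, \phi, \sigma^{-1})$ if necessary, we may then assume that $\kappa^{-1}(m) \neq m-1$. Let $H \leq \symm{s}$ be the group of the permutations of places that leave $\psi$ invariant.

\begin{claim}
\label{clm:cycle}
If $\sigma = \alpha \oplus \theta_2 \oplus \beta$ with $\alpha \in \symm{p}$ and $p \geq 2$, and if $t = \alpha^{-1}(p)$, then $H$ contains the cycle $(t \;\; t+1 \; \cdots \; p+1)$ and all permutations of $\{t, \dots, p-1\}$.
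\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:cycle}]
Let $(\vect{u}, x, y, \vect{v})$ be any arrangement, where $\vect{u}$ has length $p-1$, and let $z$ be a letter of $\vect{u}$. The map $\ofo$ sends both $(\vect{u}, x, y, y, \vect{v})$ and $(\vect{u}, z, x, y, \vect{v})$ to this arrangement. Hence
\[
\psi\bigl((\vect{u}, x)\alpha, y, \vect{v}\beta\bigr) = \psi\bigl(\ofo((\vect{u}, z)\alpha), y, x, \vect{v}\beta\bigr).
\]
The letters $x$ and $z$ stand at position $t$ of $(\vect{u}, x)\alpha$ and $(\vect{u}, z)\alpha$, respectively. Choosing $z$ to be a neighbour of $x$ in $(\vect{u}, x)\alpha$, we see that $\psi$ is unchanged when $x$ moves from place $t$ to place $p+1$. This gives the cycle. Moreover, the right side does not depend on $z$, so position $t$ is idle for $\psi(\cdot, y, x, \vect{v}\beta) \circ \ofo$. Lemma~\ref{lem:idle} gives the second assertion.
\end{proof}

Let $M := \{m+1, \dots, s\}$, a set of odd size $2j-1$. For $p = m+2, m+4, \dots, n-2$, the claim puts $(p-1 \;\; p \;\; p+1)$ in $H$. These $3$-cycles generate the alternating group on $M$, which is transitive on $M$.

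Suppose that $m \geq 2$, and apply the claim with $p = m$. If $t = m$, then the cycle is $(m \;\; m+1)$. Otherwise $t \leq m-2$, so $(t \;\; t+1) \in H$, and conjugation by a power of the cycle again gives $(m \;\; m+1) \in H$. By transitivity, $(m \; i) \in H$ for all $i \in M$. Hence $(s-1 \;\; s) \in H$, a contradiction.

Thus $m \leq 1$ and $\sigma = \theta_n$. The tuple $(\vect{w}, w_s)$ shows that $\phi(\vect{w}) = \psi(\vect{w}\lambda)$ for every arrangement $\vect{w}$, where $\lambda = \theta_{n-2} \oplus \theta_1$ is a product of $j-1$ transpositions within $M$. If $n \equiv 2, 3 \pmod 4$, then $j$ is odd, so $\lambda \in H$ and $\phi = \psi$.
\end{proof}

\begin{lemma}
\label{lem:reduce}
If $n \geq s+2$ and $\sigma \in \symm{n}$ links $\phi$ to $\psi$, then so does some member of $\symm{n-1}$ other than $\theta_{n-1}$.
\end{lemma}

\begin{proof}
Regard $\sigma$ and $\delta_I\sigma$ as $n$-tuples, and put $\sigma_I := \ofo(\delta_I\sigma) \in \symm{n-1}$. Since $\ofo(\vect{b}\delta_I) = \ofo(\vect{b})$ and $\ofo(\vect{b}\delta_I\sigma) = \ofo(\vect{b}\sigma_I)$, every $\sigma_I$ links $\phi$ to $\psi$.

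If $I$ consists of $n$ and a neighbour of $n$ in the tuple $\sigma$, then $\sigma_I$ is $\sigma$ with $n$ deleted. We are done unless this is $\theta_{n-1}$, which ends with $n-1, n-2$. In that event, take instead $I = \{n-2, n\}$ if $n$ precedes $n-1$ in $\sigma$, and $I = \{n-2, n-1\}$ otherwise. Then $\sigma_I$ ends with $n-1$, so it is not $\theta_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Assume (ii). Let $f = f^* \circ \ofo$ and $g = g^* \circ \ofo$ satisfy $f(\vect{a}) = g(\vect{a}\sigma)$ for all $\vect{a}$. For each nonempty $S \subseteq A$, the permutation $\sigma$ links the restrictions of $f^*$ and $g^*$ to the arrangements of $S$. If $n \geq \card{S}+2$, these restrictions are equal by repeated use of Lemma~\ref{lem:reduce}, followed by Lemma~\ref{lem:one}. Otherwise $S = A$ and $n = k+1 \equiv 2, 3 \pmod 4$, and Lemma~\ref{lem:one} applies directly. Hence $f = g$.

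Now assume that (ii) fails. We may take $A = \nset{k}$ and $\{0,1\} \subseteq B$. If $n \leq k$, then the indicator functions of $(1, 2, 3, \dots, n)$ and $(2, 1, 3, \dots, n)$ violate (i). The remaining case is $n = k+1 \equiv 0, 1 \pmod 4$. Let $f$ and $g$ be the indicator functions of the sets of tuples $\vect{a}$ for which $\ofo(\vect{a})$ is, respectively, an even or an odd permutation of $\nset{k}$.

The permutation $\theta_n$ interchanges an even number $j$ of pairs of adjacent positions. If all letters occur in $\vect{a}$, then exactly one letter is repeated, and its second occurrence lies in the same pair in $\vect{a}$ and in $\vect{a}\theta_n$. That pair contributes the same single letter to $\ofo(\vect{a})$ and to $\ofo(\vect{a}\theta_n)$. Each of the other $j-1$ pairs contributes two letters, in opposite orders. So these two permutations have opposite parities. It follows that $f(\vect{a}) = g(\vect{a}\theta_n)$ for all $\vect{a} \in A^n$, although $f \neq g$.
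\end{proof}

\section{Weak reconstructibility follows, with the sharp bound}
\label{sec:weak}

A function is \emph{weakly determined by the order of first occurrence} if it is equivalent to one that is determined by the order of first occurrence. The negative half of the next result is proved in~\cite{L} by a separate case analysis; we deduce both halves from Theorem~\ref{thm:eq}.

\begin{proposition}[{\cite[Propositions~8.1 and~8.2]{L}}]
Let $n \geq k+2$. The class of functions $A^n \to B$ weakly determined by the order of first occurrence is weakly reconstructible if and only if $n \geq k+3$ or $k \equiv 1, 2 \pmod 4$.
\end{proposition}

\begin{proof}
It suffices to consider functions $f = f^* \circ \ofo$ and $g = g^* \circ \ofo$. All identification minors of $f$ equal $f' := f^* \circ {\ofo}|_{A^{n-1}}$, and all those of $g$ equal $g' := g^* \circ {\ofo}|_{A^{n-1}}$. So $f$ and $g$ have the same deck exactly when $f'$ and $g'$ are equivalent. By Theorem~\ref{thm:eq}, $f$ and $g$ are equivalent exactly when $f = g$. As $n - 1 \geq k$, this means $f^* = g^*$, or equivalently $f' = g'$. The class is therefore weakly reconstructible if and only if condition (i) of Theorem~\ref{thm:eq} holds in arity $n-1$. Condition (ii) in that arity is the stated one.
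\end{proof}

Our arguments do not decide whether, for $k > 2$, the members of these weakly reconstructible classes are reconstructible, as asked in \cite[Question~8.3]{L}.

\end{document}
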